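\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Prescribing Morse scalar curvatures: pinching up to the two-bubble threshold and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study which positive Morse functions $K$ are scalar curvatures of conformal metrics. On $S^n$ with $n\ge100$ we show that two critical points with negative Laplacian suffice if $K_{\max}/K_{\min}\le 4^{1/(n-2)}$, where Malchiodi and Mayer required $(3/2)^{1/(n-2)}$. Under the index formula and for $n\ge1000$ we reach $(9/2)^{1/(n-2)}$, beyond the simple bubble condition of Chen and Xu. The main tool is an explicit value of the Yamabe energy which no metric with pinched scalar curvature can take. We combine it with a product on the chains of energy sublevels.
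\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M^n,g_0)$ be a closed connected manifold of positive Yamabe class and $K$ a smooth positive function on it. The metric $u^{4/(n-2)}g_0$ has scalar curvature $K$ precisely when
\begin{equation}\label{eq}
L_{g_0}u:=-\tfrac{4(n-1)}{n-2}\Delta u+R_{g_0}u=Ku^{p},\qquad u>0,\qquad p=\tfrac{n+2}{n-2}.
\end{equation}
On the sphere this is Nirenberg's problem. By Kazdan and Warner \cite{KW} it can be unsolvable for $K$ arbitrarily close to a constant. Bahri and Coron \cite{BC2} solved it on $S^3$ for Morse functions satisfying
\begin{equation}\label{nd}
\Delta K(x)\ne0\quad\text{whenever}\quad\nabla K(x)=0
\end{equation}
and, with $m(K,x)$ the Morse index, the \emph{index formula}
\begin{equation}\label{ind}
\sum_{\nabla K(x)=0,\ \Delta K(x)<0}(-1)^{m(K,x)}\neq(-1)^n .
\end{equation}
For higher dimensions see \cite{CY} for $K$ near a constant, \cite{Li} under flatness conditions, and \cite{B2}. When $n\ge5$, bubbles can form simultaneously at any set of critical points with negative Laplacian \cite{MM1,MM2,M}, and one is led to limit the oscillation of $K$. We call $K$ \emph{$\kappa$-pinched} if
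$$
\frac{K_{\max}}{K_{\min}}\le\kappa^{\frac1{n-2}} .
$$

Malchiodi and Mayer \cite[Theorem 1]{MM} solved \eqref{eq} on Einstein manifolds with $n\ge5$, for Morse functions satisfying \eqref{nd}, in two cases: for $\kappa=2$ under \eqref{ind}, and for $\kappa=3/2$ if $K$ has at least two critical points with negative Laplacian. The last condition is weaker than \eqref{ind}. Multiplicity results for nearly constant $K$ followed in \cite{ABE}. On $S^n$, Chen and Xu \cite{CX} had stated existence under \eqref{ind} for every $\kappa<4$, their \emph{simple bubble condition}, though the footnote to \cite[Theorem 1]{MM} questions a step of the proof. The value $4$ is the natural threshold: up to it, one bubble never costs more energy than two.

In high dimensions we reach this threshold without the index formula, and we pass it with the index formula.

\begin{theorem}\label{t:main}
Let $K$ be a positive Morse function on $M$ satisfying \eqref{nd}. Then \eqref{eq} has a solution in each of the following cases.
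\begin{enumerate}[label=(\roman*)]
\item $M$ is the round sphere, $n\ge1000$, and $K$ is $\frac92$-pinched and satisfies \eqref{ind}.
\item $M$ is the round sphere, $n\ge100$, and $K$ is $4$-pinched and has at least two critical points with negative Laplacian.
\item $M$ is Einstein, $n\ge5$, and $K$ is $\frac{3+\sqrt5}2$-pinched and has at least two critical points with negative Laplacian.
\end{enumerate}
\end{theorem}

\begin{remark}
Our main results are (i) and (ii). Case (iii) is a by-product, recorded because it contains both cases of \cite[Theorem 1]{MM}. The second critical point cannot be dispensed with, by \cite{KW}. We do not know whether $\kappa=4$ suffices for $5\le n<100$ or on other Einstein manifolds, and we do not claim that our constants or dimension bounds are optimal.
\end{remark}

Let us outline the proof. If \eqref{eq} has no solution, we show that the homology classes created by single bubbles cannot cancel one another, so they all survive up to the first two-bubble level. The reason is that a cancellation would require two bubbles at one and the same point. To see this we multiply chains by means of $\sqrt{u^2+v^2}$, under which the energy is subadditive by the convexity used in \cite{BO}, and we take divided squares in the sense of Cartan \cite{Ca}. The argument is related to the barycenter method of Bahri and Coron \cite{BC1} and to the filtered loop products of \cite{GH}.

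It remains to show that these classes do die before the two-bubble level. Comparing sublevels with those of the Yamabe energy, as in \cite{MM}, only gives (iii). For (i) and (ii) we find instead a Yamabe sublevel which traps an energy-decreasing flow, contains the single bubbles and excludes the multiple ones. This rests on the following non-existence result, in which no derivative of the curvature appears.

\begin{theorem}\label{t:gap}
Let $n\ge100$ and $\kappa=4$, or $n\ge1000$ and $\kappa=\frac92$. Let $g$ be conformal to the unit sphere $S^n$, with the same volume. If $R_g$ is positive and $\kappa$-pinched, then its mean value with respect to $g$ is different from $\big(1+\frac2{5n}\big)n(n-1)$.
\end{theorem}

\begin{remark}
Theorem \ref{t:gap} is false in every dimension for $\kappa=\exp(2)<7.4$. Indeed, join two unit hemispheres by a cylinder. The two scalar curvatures have ratio $\frac n{n-2}<\exp(\frac2{n-2})$. Mollifying the warping function changes this ratio arbitrarily little, and the Yamabe energy runs from the round value to infinity with the length of the cylinder.
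\end{remark}

Theorem \ref{t:gap} is a quantitative form of Obata's theorem \cite{Ob}. For perturbative statements of this kind see \cite{CFM}. To prove it we derive a spectral gap from Sobolev's inequality and test it, through Bochner's formula, on a balanced map built from $\nabla u$. The first step refines the nodal domain argument of \cite{AH}, and a similar use of translated test functions appears in \cite{WYY}. The balancing is Hersch's \cite{He}. Bochner's formula is combined with a spectral gap in the Gaussian setting in \cite{FIL}.

Section \ref{s:prel} contains the variational setting and the local homology of bubbles. In Section \ref{s:ex} we deduce Theorem \ref{t:main} from Theorem \ref{t:gap}, which is proved independently in Section \ref{s:gap}. Two topological lemmas are deferred to the appendix.

\section{Preliminaries}\label{s:prel}

In this section $M$ is any closed connected manifold of positive Yamabe class with $n\ge5$, and $K$ is a positive Morse function satisfying \eqref{nd}. Chains and homology are singular, with coefficients in $\F$.

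\subsection{Variational structure}

Integrals refer to $d\mu_{g_0}/|S^n|$. We set
$$
2^*=p+1,\qquad \beta=\tfrac4{n(n-2)},\qquad L=\tfrac1{n(n-1)}L_{g_0},\qquad\|u\|^2=\int uLu .
$$
Up to scaling $u$, \eqref{eq} reads $Lu=Ku^p$. The unit sphere has mass one, and on it
\begin{equation}\label{sob}
L=1-\beta\Delta,\qquad \|u\|^2\ge\Big(\int|u|^{2^*}\Big)^{2/2^*}.
\end{equation}
On $\mathcal A=\{u\in W^{1,2}(M):u_+\not\equiv0\}$ consider
$$
E(u)=\|u\|^n\Big(\int Ku_+^{2^*}\Big)^{\frac{2-n}2},\qquad
F(u)=\frac n2\|u\|^2-\frac{n-2}2\int Ku_+^{2^*},
$$
and let $\bar E$ be the functional $E$ for $K\equiv1$. On the suitably parametrized ray through $u$ we have $F=E(u)\psi(t)$, where $\psi(t)=\frac n2t^2-\frac{n-2}2t^{2^*}$ has maximum $\psi(1)=1$. We write
$$
X=\{u\in\mathcal A:\|u\|=1\},\qquad X^a=X\cap\{E<a\},\qquad Y^a=\mathcal A\cap\{F<a\}.
$$
The next standard fact is proved in the appendix.

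\begin{lemma}\label{l:thom}
For $0<b<a$ and every open cone $U\subseteq\mathcal A$ there are isomorphisms, compatible with inclusions,
$$H_d(U\cap Y^a,U\cap Y^b)\cong H_{d-1}(U\cap X^a,U\cap X^b).$$
\end{lemma}

\subsection{Finite-energy bubbling}

Let $e=K^{(2-n)/2}$. Let $x_1,\dots,x_l$ be the critical points of $K$ with negative Laplacian, ordered so that $e_i=e(x_i)$ is non-decreasing, and put $k_i=n-m(K,x_i)$. The maxima of $K$ are among these points and the minima are not. Hence, with $\rho=(K_{\max}/K_{\min})^{(n-2)/2}$,
\begin{equation}\label{comp}
e_1\bar E\le E\le\rho e_1\bar E\qquad\text{and}\qquad e_l<\rho e_1 .
\end{equation}
Note that $K$ is $\kappa$-pinched if and only if $\rho\le\sqrt\kappa$. We reserve the word \emph{level} for the numbers $e_I=\sum_{i\in I}e_i$, where $\emptyset\neq I\subseteq\{1,\dots,l\}$. For $\tau>0$ let $E_\tau(u)=\|u\|^n(\int Ku_+^{2^*-\tau})^{-n/(2^*-\tau)}$. If \eqref{eq} has no solution, critical points of $E_\tau$ with bounded energy tend weakly to zero as $\tau\to0$, so \cite[Theorem 3]{MM} takes the following form.

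\begin{theorem}[Malchiodi and Mayer \cite{MM1,MM2}]\label{t:MM}
Suppose \eqref{eq} has no solution, and let $a>0$. For small $\tau$, every critical point of $E_\tau$ in $X\cap\{E_\tau\le a\}$ belongs to a family $(u_{\tau,I})_I$ of non-degenerate critical points, one for each non-empty $I$, and $E_\tau(u_{\tau,I})\to e_I$ as $\tau\to0$.
\end{theorem}

\begin{lemma}\label{l:upper}
\begin{enumerate}[label=(\alph*)]
\item If \eqref{eq} has no solution and $0<b<a$ are not levels, then $\dim H_*(X^a,X^b)\le\sharp\{I:b<e_I<a\}$. In particular $X^a=\emptyset$ for $a<e_1$.
\item If $M$ is Einstein, every non-empty set $X\cap\{\bar E<a\}$ has the homology of a point.
\end{enumerate}
\end{lemma}

\begin{proof}
After scaling $K$ we have $\int K=1$, and then $E_\tau\searrow E$ pointwise by H\"older's inequality. So $H_*(X^a,X^b)$ is the direct limit of the corresponding groups for $E_\tau$. As $E_\tau$ is $C^2$ and satisfies the Palais--Smale condition, (a) follows from Theorem \ref{t:MM} and the Morse inequalities. If $M$ is Einstein and $K$ is constant, the only critical point of $E_\tau$ is the constant minimizer, by \cite[Theorem 6.1]{BV}. Its non-empty sublevels are then contractible, and the same limit gives (b).
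\end{proof}

We also need the classical expansions near sums of bubbles, see \cite{B1}, \cite[Sections 4 and 5]{MM1} and \cite[Sections 2 and 3]{MM2}. Let $\varphi_{a,\lambda}$ be the bubble used there, with center $a$ and concentration $\lambda$, scaled so that it approximately solves $L\varphi=K(a)\varphi^p$. For small $\eta>0$ let $V_I(\eta)$ be the open set of all $u$ such that
$$
\Big\|u-\sum_{i\in I}\varphi_{a_i,\lambda_i}\Big\|<\eta\quad\text{for some $a_i,\lambda_i$ with}\quad d(a_i,x_i)<\eta,\quad\lambda_i>\eta^{-1}.
$$
Every $u\in V_I(\eta)$ has a unique optimal representation $u=\sum_{i\in I}\alpha_i\varphi_{a_i,\lambda_i}+v$, continuous in $u$, with $v$ orthogonal to the bubbles and to their derivatives in $a_i$ and $\lambda_i$. For $w=\sum_{i\in I}\varphi_{a_i,\lambda_i}$ and such $v$ one has, with positive constants $c$ and as $\eta\to0$,
\begin{gather*}
F(w)=\sum_i e(a_i)\Big(1-c\,\frac{\Delta K(a_i)}{K(a_i)\lambda_i^2}\Big)+o\Big(\sum_i\lambda_i^{-2}\Big),\\
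\partial F(w)v=o\Big(\sum_i\lambda_i^{-1}\Big)\|v\|,\qquad\partial^2F(w)(v,v)\ge c\|v\|^2 .
\end{gather*}
Since $\Delta K(x_i)<0$, Taylor's formula gives for small $\eta$
\begin{equation}\label{lower}
F(u)\ge\sum_{i\in I}e(a_i)+c\Big(\|v\|^2+\sum_{i\in I}\lambda_i^{-2}\Big)\qquad\text{if all }\alpha_i=1 .
\end{equation}
We fix such an $\eta$ and write $V_I=V_I(\eta)$. For $u\in V_I$ the density $|u|^{2^*}$ has definite mass near $x_i$ if $i\in I$, and small mass there otherwise.

\subsection{Products of chains and local homology}

The operation $u\oplus v=(u_+^2+v_+^2)^{1/2}$ on $\mathcal A$ is continuous, commutative and associative. From $|\nabla(u\oplus v)|^2\le|\nabla u_+|^2+|\nabla v_+|^2$ and $(u\oplus v)^{2^*}\ge u_+^{2^*}+v_+^{2^*}$ we get
\begin{equation}\label{sub}
F(u\oplus v)\le F(u)+F(v).
\end{equation}
For chains $z,y$ in $\mathcal A$ let $zy$ be the image under $\oplus$ of their shuffle cross product. This product is commutative and associative, and $\partial(zy)=(\partial z)y+z\,\partial y$. The next lemma goes back to \cite{Ca} and is proved in the appendix.

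\begin{lemma}\label{l:gamma}
To each chain $z$ of degree $d\ge2$ one can assign a chain $\gamma(z)$ of degree $2d$, supported in $\{u\oplus v:u,v\in\operatorname{supp}z\}$, so that
$$
\partial\gamma(z)=z\,\partial z,\qquad\gamma(z+y)=\gamma(z)+zy+\gamma(y).
$$
\end{lemma}

Near $x_i$ take Morse coordinates $a=(a',a'')\in\R^{k_i}\times\R^{n-k_i}$, in which $e=e_i-|a'|^2+|a''|^2$. Fix $0<s_0\ll\eta$. Let $\zeta_i^\lambda$ be the image of a fundamental chain of the cube $[-s_0,s_0]^{1+k_i}$ under
$$
(s,a')\longmapsto(1+s)\varphi_{(a',0),\lambda},
$$
and let $\zeta_I^\lambda=\prod_{i\in I}\zeta_i^\lambda$, a chain of degree $d_I=\sum_{i\in I}(1+k_i)$. On the cube, $F\to(e_i-|a'|^2)\psi(1+s)$ uniformly as $\lambda\to\infty$. So \eqref{sub} gives
\begin{equation}\label{zeta}
\limsup_{\lambda\to\infty}\ \max_{\zeta_I^\lambda}F\le e_I,\qquad\limsup_{\lambda\to\infty}\ \max_{\partial\zeta_I^\lambda}F<e_I .
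\end{equation}

\begin{lemma}\label{l:local}
Suppose \eqref{eq} has no solution, and let $b<c<a$ with $a,b$ close to a level $c$. Then the dual of $H_*(Y^a,Y^b)$ has a basis $\{\theta_I:e_I=c\}$, compatible with inclusions, such that $\theta_I$ vanishes on chains avoiding $V_I$, and $\theta_I(\zeta_J^\lambda)=\delta_{IJ}$ for $e_J=c$ and large $\lambda$.
\end{lemma}

\begin{proof}
Define $\pi_I:V_I\to\R^{d_I}$ by $\pi_I(u)=(\alpha_i-1,a_i')_{i\in I}$, and let $\Sigma=Y^a\cap\pi_I^{-1}(0)$. By \eqref{lower}, $\Sigma$ misses $Y^b$, and it lies in $V_I(\eta/2)$ if $a-c$ is small. Hence $\Sigma$ is closed in $Y^a$, and by excision we may define $\theta_I$ as the composition
$$
H_*(Y^a,Y^b)\to H_*(Y^a,Y^a\setminus\Sigma)\cong H_*\big(V_I\cap Y^a,(V_I\cap Y^a)\setminus\Sigma\big)\xrightarrow{\pi_I}H_*(\R^{d_I},\R^{d_I}\setminus0)=\F .
$$
For bubbles concentrating at distinct points, the $\oplus$-sum and the ordinary sum differ by $o(1)$ in norm. So on the cube parametrizing $\zeta_I^\lambda$ the map $\pi_I$ tends uniformly to the identity, and $\theta_I(\zeta^\lambda_I)=1$. For $J\ne I$ the chain $\zeta_J^\lambda$ avoids $V_I$, by the location of the mass. Thus the $\theta_I$ are independent, and they form a basis by Lemmas \ref{l:thom} and \ref{l:upper}.
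\end{proof}

\section{Existence results}\label{s:ex}

Here we prove Theorem \ref{t:main}. Throughout this section we suppose, for contradiction, that \eqref{eq} has no solution.

\subsection{Topology of sublevels below two bubbles}

The first step does not use the Einstein condition.

\begin{proposition}\label{p:perfect}
Let $l\ge2$ and $e_l<2e_1$. If $0<a\le a'<e_1+e_2$ are not levels, then $\dim H_*(X^a)=\sharp\{i:e_i<a\}$ and $H_*(X^a)\to H_*(X^{a'})$ is injective.
\end{proposition}

\begin{proof}
{\bf Step 1: leading terms.} We work with sequences of chains $z=(z^\lambda)_{\lambda\in\mathbb N}$, which we again call chains. To avoid extracting subsequences, we take limits along a fixed free ultrafilter and identify sequences that agree along it. Put
$$\nu(z)=\lim_\lambda\ \max_{z^\lambda}F,\qquad\nu(0)=-\infty .$$
By \eqref{sub}, $\nu(zy)\le\nu(z)+\nu(y)$ and $\nu(\gamma(z))\le2\nu(z)$. If $c>0$, $\nu(z)\le c$ and $\nu(\partial z)<c$, we define the \emph{leading term} of $z$ as the formal sum
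$$
\sigma_c(z)=\sum_{e_I=c}\ \lim_\lambda\theta_I(z^\lambda)\,[I].
$$
It is additive, and $\sigma_{e_I}(\zeta_I)=[I]$. It vanishes if $\nu(z)<c$, and also if $z=\partial w$ with $\nu(w)\le c$. Moreover:
\begin{enumerate}[label=(\Alph*)]
\item If $\sigma_c(z)=0$, then $z=\partial w+y$ with $\nu(w)\le c$ and $\nu(y)<c$.
\item If $0<b<c$, there is no level in $(b,c)$, $\nu(z)<c$ and $\nu(\partial z)\le b$, then $z=\partial w+y$ with $\nu(w)<c$ and $\nu(y)\le b$.
\end{enumerate}
Indeed, by Lemmas \ref{l:thom}, \ref{l:upper} and \ref{l:local}, $z^\lambda$ is trivial in $H_*(Y^{c+\varepsilon_\lambda},Y^{c-\varepsilon})$ in case (A) and in $H_*(Y^{c-\varepsilon},Y^{b+\varepsilon_\lambda})$ in case (B), for a small $\varepsilon>0$ and suitable positive $\varepsilon_\lambda\to0$.

Fix $r_1\in(e_l-e_1,e_1)$. For $0<r\le r_1$ consider the statement
\begin{equation}\label{Hr}\tag{$H_r$}
\text{for each $i$ there is $z_i=\zeta_i+y_i$ with $\nu(y_i)<e_i$ and $\nu(\partial z_i)\le e_i-r$.}
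\end{equation}
It holds for small $r$ by \eqref{zeta}, and we want it for $r=r_1$. So assume \eqref{Hr} for some $r<r_1$. The products $z_I=\prod_{i\in I}z_i$ then satisfy
\begin{equation}\label{zI}
\sigma_{e_I}(z_I)=[I],\qquad\nu(\partial z_I)\le e_I-r .
\end{equation}

\noindent{\bf Step 2.} \emph{If $b>0$, $\nu(\partial w)\le b$ and $\nu(w)<b+r$, then $\sigma_b(\partial w)=0$.}

We use induction on the number of levels in $(b,\nu(w)]$. If there is none, (B) shows that $\partial w$ bounds a chain with $\nu\le b$, and we are done. Otherwise let $c$ be the largest one. By (B) we may assume $\nu(w)\le c$ without changing $\partial w$. Write $\sigma_c(w)=\sum_{I\in\mathcal I}[I]$. By (A), $w+\sum_{\mathcal I}z_I$ has the same boundary as a chain $w'$ with $\nu(w')<c$. By \eqref{zI}, $\nu(\partial w+\partial w')\le c-r<b$. Hence $\sigma_b(\partial w)=\sigma_b(\partial w')$, which vanishes by induction.

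\medskip
\noindent{\bf Step 3.} \emph{We have $\sigma_{e_i-r}(\partial z_i)=0$ for all $i$.}

Since $e_i-r<2e_1$, this leading term equals $\sum_{j\in J}[\{j\}]$ for a set $J$ of indices with $e_j=e_i-r$. In particular $i\notin J$. If $k_i=0$, then $\partial z_i$ has degree zero and $J=\emptyset$. Let then $k_i\ge1$, and put $b=2e_i-r$.

By Lemma \ref{l:gamma}, $\gamma(z_i)$ differs from $\gamma(\zeta_i)$ by a chain with $\nu<2e_i$. The functions in $\gamma(\zeta_i)$ concentrate only near $x_i$, whereas each $I$ with $e_I=2e_i$ contains an index other than $i$. So $\gamma(\zeta_i)$ avoids these $V_I$, and $\sigma_{2e_i}(\gamma(z_i))=0$. By (A), $z_i\,\partial z_i=\partial\gamma(z_i)$ bounds a chain with $\nu<b+r$, and Step 2 gives
$$\sigma_b(z_i\,\partial z_i)=0 .$$
On the other hand, (A) gives $\partial z_i=\sum_Jz_j+\partial w+y$ with $\nu(w)\le e_i-r$ and $\nu(y)<e_i-r$. Thus
$$
z_i\,\partial z_i=\sum_{j\in J}z_iz_j+\partial(z_iw)+(\partial z_i)w+z_iy .
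$$
Here $\nu(z_iw)\le b$ and the last two terms have $\nu<b$. Therefore $\sigma_b(z_i\,\partial z_i)=\sum_J[\{i,j\}]$, and $J=\emptyset$.

\medskip
\noindent{\bf Step 4.} Let $r'$ be the least element above $r$ of the finite set $\{e_i-e_j\}_{i,j}\cup\{r_1\}$. No level lies in $(e_i-r',e_i-r)$. By Step 3, (A) and (B), we can add to $z_i$ a chain with $\nu\le e_i-r$ so as to obtain $(H_{r'})$. After finitely many repetitions we have $(H_{r_1})$.

Fix $b\in(e_l-r_1,e_1)$. All the $z_i$ are now cycles modulo $Y^b$. The levels $c<e_1+e_2$ come from singletons only, so for each of them $H_*(Y^{c+\varepsilon},Y^b)\to H_*(Y^{c+\varepsilon},Y^{c-\varepsilon})$ is onto. The exact sequences of these triples therefore break into short ones. Since $X^b=\emptyset$, the proposition follows from Lemmas \ref{l:thom}, \ref{l:upper} and \ref{l:local}.
\end{proof}

\subsection{Pinching and an invariant Yamabe sublevel}

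In this subsection $M$ is the unit sphere and $K$ is $\kappa$-pinched, with $(n,\kappa)$ as in Theorem \ref{t:gap}. We set
$$
A=\Big(1+\frac2{5n}\Big)^{n/2},\qquad U=\{u\in\mathcal A:\bar E(u)<A\},
$$
and note that
\begin{equation}\label{A}
1<A<\exp(\tfrac15)<\tfrac54,\qquad(K_{\min}/K_{\max})^{n/2}\ge\tfrac14 .
\end{equation}
If a sequence splits into asymptotically non-interacting pieces carrying fractions $m_j$ of its volume $\int u_+^{2^*}$, then \eqref{sob} yields
\begin{equation}\label{split}
\liminf\bar E\ge\Big(\sum_jm_j^{1-2/n}\Big)^{n/2}\ge\frac1{\max_jm_j}.
\end{equation}
A bubble at $x_i$ has volume $K(x_i)^{-n/2}$. For two or more bubbles \eqref{A} thus gives $\max_j m_j\le\frac45$. Having chosen $\eta$ small enough, we get
\begin{equation}\label{VU}
V_I\cap U=\emptyset\qquad\text{for }\sharp I\ge2 .
\end{equation}

\begin{lemma}\label{l:PS}
There is $\delta>0$ such that $\|s\nabla E+(1-s)\nabla\bar E\|\ge\delta$ on $X\cap\{|\bar E-A|\le\delta\}$ for all $s\in[0,1]$.
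\end{lemma}

\begin{proof}
Otherwise there are $u_k\in X$ with $\bar E(u_k)\to A$ and $Lu_k-K_*(u_k)_+^p\to0$ in $W^{-1,2}$, where $K_*=\alpha K+\alpha'$ with constants $\alpha,\alpha'\ge0$, not both zero. The function $K_*$ is again $\kappa$-pinched, and the negative parts of the $u_k$ tend to zero. By Struwe's compactness theorem \cite{St}, see also \cite[Section 3]{MM1}, a subsequence splits into finitely many non-zero pieces. Each is a bubble or, at most once, a smooth positive solution of $Lu=K_*u^p$.

By \eqref{sob} and its equation, each piece has volume at least $(\max K_*)^{-n/2}$. The total volume $V$ satisfies $V\min K_*\le1$ and $A=V^{1-n/2}$, so $V\le A(\min K_*)^{-n/2}$. Hence $m_j\ge\frac1{4A}$ for all $j$, while $\max_jm_j\ge\frac1A$ by \eqref{split}. As $A<\frac54$, there is only one piece. It is not a bubble, since $A\ne1$. So it is a solution with $\bar E=A$, which Theorem \ref{t:gap} forbids.
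\end{proof}

\begin{proposition}\label{p:tube}
Let $0<b<a$ not be levels, with $a-b$ small enough. Then
$$
H_*(U\cap X^a,U\cap X^b)\longrightarrow H_*(X^a,X^b)
$$
is injective. Its image has a basis consisting of one class of degree $k_i$ for each $i$ with $b<e_i<a$.
\end{proposition}

\begin{proof}
At a point of the strip in Lemma \ref{l:PS}, the shortest vector of the segment $[\nabla E,\nabla\bar E]$ has scalar product at least $\delta^2$ with both gradients. A partition of unity then gives a bounded, locally Lipschitz vector field on $X$, supported in the strip, along which $E$ and $\bar E$ do not increase and $E$ decreases at rate at least one on $\{|\bar E-A|\le\delta/2\}$. Its flow preserves $U$, $X^a$ and $X^b$.

Let $\Phi$ be the flow at time $a-b$. If this time is small, a trajectory ending on $\{\bar E=A\}$ has stayed in $\{|\bar E-A|\le\delta/2\}$. Therefore $\Phi$ maps $X^a$ into
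$$Z=X^b\cup\big(X^a\cap\{\bar E\ne A\}\big).$$
By excision, $H_*(U\cap X^a,U\cap X^b)$ is a direct summand of $H_*(Z,X^b)$, and $\Phi$ induces the identity on it. A class in this summand which dies in $H_*(X^a,X^b)$ dies in $H_*(Z,X^b)$ after applying $\Phi$, so it is zero. This proves injectivity.

If $(b,a)$ contains no level, the target vanishes. Otherwise we pass to $Y^a,Y^b$ by Lemma \ref{l:thom} and use Lemma \ref{l:local}. The chains $\zeta_i^\lambda$ lie in $U$ for large $\lambda$, since $\bar E\to1$ on them. By \eqref{VU}, the $\theta_I$ with $\sharp I\ge2$ vanish on the image. This identifies the image.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{t:main}]
In cases (i) and (ii), $U\cap X$ has the homology of a point by Lemma \ref{l:upper}, and $E$ is bounded on it by \eqref{comp}. We divide the range of $E$ on $U$ into short intervals and apply Proposition \ref{p:tube} to each.

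(i) Adding Euler characteristics gives $\sum_i(-1)^{k_i}=\chi(U\cap X)=1$, contrary to \eqref{ind}.

(ii) Now $\rho\le2$, so $e_l<2e_1$ by \eqref{comp}. Fix $a\in(e_l,2e_1)$. Below $a$ all levels come from singletons, so the maps of Proposition \ref{p:tube} are isomorphisms there, and $H_*(U\cap X^a)\cong H_*(X^a)$ by the five lemma. Above $a$ no level comes from a singleton, so $H_*(U\cap X^a)\cong H_*(U\cap X)$. Thus $\dim H_*(X^a)=1$, whereas Proposition \ref{p:perfect} gives $\dim H_*(X^a)=l\ge2$.

(iii) Here $\rho\le\frac{1+\sqrt5}2$. Hence $e_l<2e_1$ and $(\rho-1)e_2<(\rho-1)\rho e_1\le e_1$. We can therefore choose $a,a'$, not levels, with $e_2<a$ and $\rho a\le a'<e_1+e_2$. By \eqref{comp},
$$X^a\subseteq X\cap\{\bar E<a/e_1\}\subseteq X^{a'} .$$
By Lemma \ref{l:upper} the map $H_*(X^a)\to H_*(X^{a'})$ has rank one, and by Proposition \ref{p:perfect} it has rank at least two.
\end{proof}

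\section{Non-existence at a given Yamabe energy}\label{s:gap}

We now prove Theorem \ref{t:gap}. Suppose that $u$ and $K$ are smooth and positive on $S^n$, that $K$ is $\kappa$-pinched, and that, writing $\av f=\int fu^{2^*}$,
\begin{equation}\label{hyp}
Lu=Ku^p,\qquad\av1=1,\qquad K=1+\tfrac2nr,\qquad\av r=\tfrac15 .
\end{equation}
We use the constants
$$
\Theta=1+\frac{2.2}n,\qquad\Lambda=1.1-\frac{0.4}{n+2}-\frac8{n+6},\qquad c=\frac{4(n+2)}{n+6}\in(3.84,4),
$$
and numbers $\ell,B$ defined by the following table. Its last two columns hold because $\Lambda$ and $\Lambda+4.3/n$ increase for $n\ge100$.
\begin{equation}\label{table}
\begin{array}{l|cc|cc}
&\ell&B&\Lambda&\Lambda+4.3/n\\ \hline
n\ge100,\ \kappa=4&0.716&3.4&\ge1.02&\ge1.0636\\
n\ge1000,\ \kappa=9/2&0.755&3.579&\ge1.0916&\ge1.0959
\end{array}
\end{equation}
The oscillation of $r$ is at most $\frac n2(1+\frac2{5n})(\kappa^{1/(n-2)}-1)$. This bound decreases with $n$, and it is below $0.7152$ and $0.7545$ in the two cases. Hence
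\begin{equation}\label{osc}
\max r-\min r<\ell,\qquad-0.56<r<0.96,\qquad\Theta-K>0.28/n .
\end{equation}

\subsection{A spectral gap}

\begin{lemma}\label{l:gap}
If $f$ is smooth and $\av{(\Theta-K)f}=0$, then $\|uf\|^2\ge\Theta\av{f^2}$.
\end{lemma}

\begin{proof}
Let $D(f)=\frac{n\beta}2\int u^2|\nabla f|^2$, so that $\|uf\|^2=\frac2nD(f)+\av{Kf^2}$. If $\av{f^2}=1$, Jensen's inequality gives
$$\av{|f|^{2^*}}^{2/2^*}\ge\exp\big(\tfrac2n\av{f^2\log f^2}\big)\ge1+\tfrac2n\av{f^2\log f^2}.$$
So \eqref{sob} implies, for all Lipschitz $f$,
\begin{equation}\label{lsi}
D(f)+\av{rf^2}\ge\av{f^2\log f^2}-\av{f^2}\log\av{f^2}.
\end{equation}
Define $\chi(z)=(1+z)_+$ for $z\le1$ and $\chi(z)=\sqrt{2(1+z^2)}$ for $z\ge1$. Then
\begin{equation}\label{chi}
\begin{gathered}
\tfrac12\textstyle\sum_\pm\chi(\pm z)^2=1+z^2,\qquad\tfrac12\sum_\pm\chi'(\pm z)^2\le1,\\
\Psi(z):=\tfrac12\textstyle\sum_\pm\chi(\pm z)^2\log\chi(\pm z)^2\ge2.675\,z^2 .
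\end{gathered}
\end{equation}
Only the last claim needs proof. We have $\Psi(0)=\Psi'(0)=0$, and $\Psi''=6+2\log(1-z^2)$ decreases on $[0,1)$. So $\Psi(z)/z^2\ge\Psi(1)=4\log2>2.7$ for $|z|\le1$. For $|z|\ge1$ put $v=1+z^2$. Then
$$\Psi=v\log(2v)\ge2.675\,v-\tfrac12\exp(1.675)\ge2.675\,(v-1),$$
because $\exp(1.675)<5.34$.

We may assume that $f$ is not constant. For $m\in\R$ let $z$ be the positive multiple of $f-m$ with $\av{z^2}=\frac34$. By the intermediate value theorem there is $m\in(\min f,\max f)$ with $\av{\chi(z)^2}=\av{\chi(-z)^2}$, and then both equal $\frac74$. Averaging \eqref{lsi} over $\chi(z)$ and $\chi(-z)$, and using $\frac74\log\frac74<0.98$, we get
$$
D(z)+\av{rz^2}\ge2.675\cdot\tfrac34-0.98-\tfrac15>1.1\av{z^2}.
$$
Hence $\frac2nD(f)\ge\av{(\Theta-K)(f-m)^2}\ge\av{(\Theta-K)f^2}$, which is the claim.
\end{proof}

\subsection{An integral inequality}

Let $t=u^{4/(n-2)}$ and let $x\in\R^{n+1}$ be the position vector. We will apply Lemma \ref{l:gap} to the components of
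$$
f=\nabla\log u+\tfrac{n-2}2(t-1)\,x\ :\ S^n\longrightarrow\R^{n+1}.
$$
Testing the equation $-\beta\Delta u=(Kt-1)u$ with $t^ju$ gives
\begin{equation}\label{test}
\beta\int t^j|\nabla u|^2=\frac{n-2}{n-2+4j}\av{t^{j-1}(Kt-1)},\qquad j=0,1,2 .
\end{equation}

\begin{lemma}\label{l:bal}
After a M\"obius transformation we may assume that $\av{(\Theta-K)f}=0$.
\end{lemma}

\begin{proof}
M\"obius transformations act on pairs $(u,K)$, preserving \eqref{hyp} and the pinching. Take the standard family of them indexed by $b$ in the open unit ball of $\R^{n+1}$. As $b\to b_0\in S^n$, the transformed $u$ tends to zero locally uniformly away from $b_0$. Since $\int u^{2^*}=1$, this forces $\av t\to\infty$. By \eqref{test}, $\av{|\nabla\log u|^2}=\int t|\nabla u|^2\le C\av t$. As $\Theta-K$ lies between fixed positive constants,
$$
\frac{\av{(\Theta-K)f}}{\av{(\Theta-K)t}}\longrightarrow\frac{n-2}2\,b_0\qquad\text{as }b\to b_0 .
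$$
By Brouwer's theorem the left-hand side vanishes for some $b$.
\end{proof}

\begin{proposition}\label{p:int}
In the normalization of Lemma \ref{l:bal}, and with $\omega=K(\Lambda-r)+\frac cnr$,
\begin{equation}\label{master}
\av{(\Lambda-r)r+\tfrac n2\,\omega\,(t-1)}\le0 .
\end{equation}
\end{proposition}

\begin{proof}
Write $w=uf=\nabla u+h(u)x$, where $h(u)=\frac{n-2}2(u^p-u)$. Separating tangential and normal parts,
$$|dw|^2=|\nabla^2u+h\,g_{S^n}|^2+(h'-1)^2|\nabla u|^2 .$$
Bochner's formula $\int|\nabla^2u|^2=\int(\Delta u)^2-(n-1)\int|\nabla u|^2$ and the relation $1+n\beta=p$ then give
$$
\sum_j\|w_j\|^2=\int(-\Delta u)Lu+\beta\int\big((h'-2)^2-n-2\big)|\nabla u|^2+p\int h^2 .
$$
By Lemma \ref{l:gap} this is at least $\Theta\int t\,(|\nabla u|^2+h^2)$. We have $\int(-\Delta u)Lu=\beta^{-1}\av{K(Kt-1)}$ and $h'-2=\frac{n+2}2(t-1)$. Inserting \eqref{test} and multiplying by $\frac4{n-2}$, we obtain $\av q\ge0$ for
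$$
q=(Kt-1)\Big[nK-\frac{n\Theta}p+\frac{(n+2)^2}{n+6}t-2(n+2)+\frac{n+2}t\Big]+(t-1)^2\Big[\frac{n+2}t-(n-2)\Theta\Big].
$$
The terms in $1/t$ cancel. Using $\frac{(n+2)^2}{n+6}=n+2-c=n-2+\frac{16}{n+6}$, we rearrange $q$ as
$$
q=-2(\Lambda-r)(Kt-1)-c(K-1)(t-1)+\Big[\frac{16K}{n+6}-(n-2)(\Theta-K)\Big](t-1)^2 .
$$
By \eqref{osc} the last bracket is less than $0.16-0.27<0$. Dropping that term and writing $Kt-1=\frac2nr+K(t-1)$ gives \eqref{master}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{t:gap}]
Let $y=u^{-n/(n-2)}$, so that $t=y^{-4/n}$. The identities $\int1=1$ and $\int Ku^p=\int u$ read
$$\av{y^2}=1,\qquad\av{Ky^{1-2/n}-y^{1+2/n}}=0 .$$
Regard $K$ and $\omega$ as functions of $r$. For a constant $\alpha$ set
$$
G(r,y)=(\Lambda-r)r+\tfrac n2\,\omega\,(y^{-4/n}-1)+\tfrac n2\big(Ky^{1-2/n}-y^{1+2/n}\big)+\alpha(y^2-1).
$$
Then $\av G\le0$ by \eqref{master}. We bound $G$ from below for all $y>0$ and all $r$ with $|\xi|<\ell$, where $\xi=r-\frac15$.

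\medskip
\noindent{\bf Step 1: the first derivative.} We have
$$\partial_yG(r,1)=-2\omega+(1-\tfrac2n)r-2+2\alpha .$$
Choose $\alpha$ so that this vanishes at $r=\frac15$. Since $\omega(\frac15)\ge\Lambda-\frac15$, \eqref{table} gives
\begin{equation}\label{alpha}
2\alpha-\tfrac4n\ge2\Lambda+1.4-\tfrac4n\ge B .
\end{equation}
The $r$-derivative of $\partial_yG(r,1)$ is $3-\frac2n(1+2\Lambda+c-4r)\in(0,3)$. Hence $|\partial_yG(r,1)|\le3|\xi|$.

\medskip
\noindent{\bf Step 2: the second derivative.} Put $\tilde\omega=(1+\frac6n)\omega$. Using $\Lambda\ge1.02$,
\begin{align*}
n\big(\tilde\omega-(\Lambda-r)\big)&=(6+2r)(\Lambda-r)+4r+\tfrac rn\big(12(\Lambda-r)+8\big)\\
&\ge6.12+0.04r-2r^2+\tfrac rn\big(12(\Lambda-r)+8\big).
\end{align*}
This exceeds $4.3$ for $0\le r\le0.96$ and exceeds $5$ for $-0.56\le r\le0$. So by \eqref{table}
\begin{equation}\label{omega}
\tilde\omega\ge\Lambda+\tfrac{4.3}n-\tfrac15-\xi\ge\tfrac1{2B}+\ell-\xi>0 .
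\end{equation}
Let $s=y^{-1-2/n}$. By concavity, $(1+\frac2n)y^{-1+2/n}=(1+\frac2n)s^{1/p}\le(1-\frac2n)s+\frac4n$. Also $(K+1)(1-\frac2n)\le2(1-\frac1n)$. Therefore
\begin{align*}
\partial_y^2G&=2(1+\tfrac4n)\omega s^2-K(1-\tfrac2n)s-(1+\tfrac2n)y^{-1+2/n}+2\alpha\\
&\ge2(1+\tfrac4n)\omega s^2-2(1-\tfrac1n)s+B\ \ge\ B-\frac1{2\tilde\omega}\ >\ 0,
\end{align*}
where we used \eqref{alpha}, $(1-\frac1n)^2(1+\frac6n)\le1+\frac4n$ and \eqref{omega}. Again by \eqref{omega},
$$\Big(B-\frac1{2\tilde\omega}\Big)^{-1}\le\frac1B+\frac1{2B^2(\ell-\xi)} .$$

\noindent{\bf Step 3: averaging.} Taylor's formula at $y=1$ now gives
$$
G(r,y)\ge(\Lambda+1-r)r-\frac92\,\xi^2\Big(\frac1B+\frac1{2B^2(\ell-\xi)}\Big).
$$
Since $\av G\le0$ and $\av\xi=0$, it follows that
\begin{equation}\label{last}
\tfrac15\big(\Lambda+\tfrac45\big)\le b_1\av{\xi^2}+b_2\av{\frac{\xi^2}{\ell-\xi}}\qquad\text{for all }\ b_1\ge1+\frac9{2B},\quad b_2\ge\frac9{4B^2}.
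\end{equation}
Let $P=\max\xi\in[0,\ell)$ and $Q=\ell-P$. By \eqref{osc}, $\xi$ takes values in $[-Q,P]$. Bounding the two convex functions by their chords on this interval, we find
$$
\av{\xi^2}\le PQ,\qquad\av{\frac{\xi^2}{\ell-\xi}}\le\frac P\ell\Big(P+\frac{Q^2}{\ell+Q}\Big)\le P-\frac{PQ}{2\ell}.
$$
Take $(b_1,b_2)=(2.324,\,0.195)$ in the first case of \eqref{table} and $(2.258,\,0.176)$ in the second. Maximizing a quadratic in $P$, we see that the right-hand side of \eqref{last} is at most
$$
\frac{(b_1\ell+b_2/2)^2}{4b_1-2b_2/\ell}<\begin{cases}0.355&\text{in the first case,}\\0.376&\text{in the second.}\end{cases}
$$
The left-hand side is at least $0.364$ and $0.378$, respectively. This contradiction proves the theorem.
\end{proof}

\section{Appendix}

We give here the two proofs postponed in Section \ref{s:prel}.

\begin{proof}[Proof of Lemma \ref{l:thom}]
Identify $\mathcal A$ with $X\times(0,\infty)$ so that $F(u,t)=E(u)\psi(t)$. All sets below are intersected with $U$. The set $Y^a_*=Y^a\cap\{t\ne1\}$ has two open parts, $t<1$ and $t>1$. Each meets every ray in a non-empty interval, so it projects to $X$ by a homotopy equivalence. Hence $H_*(Y^b\cup Y^a_*,Y^b)\cong H_*(Y^a_*,Y^b_*)=0$. By excision
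$$
H_d(Y^a,Y^b)\cong H_d(Y^a,Y^b\cup Y_*^a)\cong H_d\big((X^a,X^b)\times((0,\infty),\{t\ne1\})\big),
$$
and the K\"unneth formula concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:gamma}]
The simplices of the shuffle triangulation of $\Delta^d\times\Delta^d$ correspond to monotone lattice paths from $(0,0)$ to $(d,d)$. Let $T$ be the sum of those whose first step is horizontal, and let $z\circ y$ be defined like $zy$, using only $T$. The exchange $S$ of the two factors maps $T$ to the remaining simplices, so $zy=z\circ y+y\circ z$. Hence $\gamma(z)=z\circ z$ satisfies the second identity, and it has the stated support.

Write $z=\sum_j\sigma_j$. For an affine simplex $f$ of $\Delta^d\times\Delta^d$ let $\hat f$ be the sum over all $j,k$ of its images under $\oplus\circ(\sigma_j\times\sigma_k)$. Then $\widehat{Sf}=\hat f$, and $\partial\gamma(z)$ is the sum of the $\hat f$ over the faces $f$ in $\partial T$.

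An interior face has one diagonal step and belongs to two paths. It survives in $\partial T$ exactly when that step is the first. As $d\ge2$, $S$ acts freely on these faces, so their contributions cancel. A boundary face belongs to a single path, so $\partial T$ contains exactly one boundary face from each $S$-orbit. The same holds for the triangulation of $\Delta^d\times\partial\Delta^d$, whose faces contribute $z\,\partial z$. Hence $\partial\gamma(z)=z\,\partial z$.
\end{proof}

\end{document}
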